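\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{Sharp asymptotics in the fractional Makai-Hayman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35R11, 47A75}
\keywords{Fractional Laplacian, inradius, simply connected sets, Cheeger inequality, Hardy inequality.}

\begin{document}

\begin{abstract}
For $1/2<s<1$, Bianchi and Brasco showed that the inradius of a simply connected planar set controls its first fractional Dirichlet eigenvalue from below. We prove their inequality with an explicit constant, whose ratio to the best possible one tends to $1$ as $s\searrow 1/2$. We also show that the best constant is asymptotic to $2\pi^2(2s-1)$ as $s\searrow 1/2$ and to $\pi\,C_{MH}/(2-2s)$ as $s\nearrow 1$, where $C_{MH}$ is the classical Makai-Hayman constant. The known lower bound for $C_{MH}$ is improved as well. The main tools are a fractional Cheeger inequality for general open sets, with the sharp dimension-free constant for $s\ge 3/4$, and a fractional version of Ancona's Hardy inequality, with a constant of optimal order in $s$.
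\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^N$ be an open set and let $0<s<1$. We are interested in the two sharp Poincar\'e constants
\[
\lambda_1(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^2(\Omega)}},\qquad
\lambda_1^s(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^2_{W^{s,2}(\R^N)}}{\|u\|^2_{L^2(\Omega)}},
\]
where
\[
[u]^2_{W^{s,2}(\R^N)}=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,
\]
and in their relation with the {\it inradius} $r_\Omega$, the supremum of the radii of the balls contained in $\Omega$.

Makai \cite{Ma} and, independently, Hayman \cite{Ha} discovered that the number
\[
C_{MH}:=\inf\Big\{\lambda_1(\Omega)\,r_\Omega^2\,:\,\Omega\subset\R^2 \mbox{ open, simply connected, } r_\Omega<+\infty\Big\}
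\]
is positive. Makai's proof gives $C_{MH}\ge 1/4$. Positivity also follows from Ancona's inequality \cite{An}: if $\Omega\subsetneq\R^2$ is simply connected and $d_\Omega(x)=\mathrm{dist}(x,\R^2\setminus\Omega)$, then
\begin{equation}\label{ancona}
\int_\Omega\frac{|u|^2}{d_\Omega^2}\,dx\le 16\int_\Omega|\nabla u|^2\,dx,\qquad\mbox{for every } u\in W^{1,2}_0(\Omega).
\end{equation}
The value of $C_{MH}$ is unknown. Ba\~nuelos and Carroll \cite{BC} proved that
\begin{equation}\label{BC}
\frac{16\,\mathcal U^2}{7\,\zeta(3)}\le C_{MH}<2.13.
\end{equation}
Here $\mathcal U$ is the {\it univalent Bloch-Landau constant}, that is, the largest number such that $r_{F(B_1)}\ge\mathcal U\,|F'(0)|$ for every injective holomorphic function $F$ on the unit disk $B_1$. Their numerical lower bound was $0.6197$. Very recently, Wikstr\"om \cite{Wi} replaced the estimate $\mathcal U>0.5708$ (see \cite{Sk}) with $\mathcal U\ge 0.619$, by a computer-assisted proof. Inserted in \eqref{BC}, this gives $C_{MH}>0.728$.

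The fractional counterpart of $C_{MH}$ is
\[
C_{MH}(s):=\inf\Big\{\lambda^s_1(\Omega)\,r_\Omega^{2s}\,:\,\Omega\subset\R^2 \mbox{ open, simply connected, } r_\Omega<+\infty\Big\}.
\]
Bianchi and Brasco \cite{BB1} proved that $C_{MH}(s)>0$ if and only if $s>1/2$. Their lower bound has order $2s-1$ near $s=1/2$ and order $1/(1-s)$ near $s=1$. In \cite{BB2} they showed that both orders are correct, and they treated multiply connected sets; see \cite{BBB} for a recent account. These results rest on covering and tiling arguments, which determine $C_{MH}(s)$ only up to large multiplicative factors.

\subsection{Goal of the paper and main results}
We want to remove these factors at both ends of the range $1/2<s<1$, and to make them small in between. Two constants enter the statements. The first is
\[
\kappa_{N,s}:=\frac{2\,\pi^{N/2}\,\Gamma(1-s)}{s\,4^s\,\Gamma(N/2+s)},
\]
which only accounts for the normalization of the seminorm, see \eqref{fourier}. The second is
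\begin{equation}\label{gamma}
\gamma_s:=\max\Big\{\gamma\in(0,1]\,:\,J_s(\gamma)\le 1\Big\},\qquad\mbox{where}\quad
J_s(\gamma):=\frac{\gamma}{\pi}\int_0^{\infty}\frac{k^2}{1+k^2}\,\frac{dk}{(1+k^2)^s-\gamma}.
\end{equation}

\begin{teo}[Explicit fractional Makai-Hayman inequality]\label{teo:MH}
Let $1/2<s<1$. Every open simply connected set $\Omega\subset\R^2$ with $r_\Omega<+\infty$ satisfies
\begin{equation}\label{MHs}
\lambda_1^s(\Omega)\ge \kappa_{2,s}\,\frac{\gamma_s}{(2\,r_\Omega)^{2s}}.
\end{equation}
Moreover,
\begin{equation}\label{gammabounds}
\gamma_s\ge \pi\,\frac{2s-1}{6s-2}\quad\mbox{for }\frac12<s<1,\qquad\mbox{and}\qquad \gamma_s=1\quad\mbox{for }\frac34\le s<1.
\end{equation}
\end{teo}

In the limit $s\nearrow1$, this is Makai's inequality with his constant $1/4$. In the limit $s\searrow 1/2$ it is sharp, by the next result.

\begin{teo}[Asymptotics of the best constant]\label{teo:sharp}
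For every $1/2<s<1$ we have
\begin{equation}\label{half}
\frac{\pi}{4^s}\,\frac{2s-1}{6s-2}\le\frac{C_{MH}(s)}{\kappa_{2,s}}\le\frac{\pi^{2s}}{2}\,(2s-1)
\end{equation}
and
\begin{equation}\label{one}
\left(1+10^7\,\frac{1-s}{(2s-1)^2}\right)^{-1}(C_{MH})^s\le\frac{C_{MH}(s)}{\kappa_{2,s}}\le (C_{MH})^s.
\end{equation}
In particular,
\[
C_{MH}(s)=2\,\pi^2\,(2s-1)+O\big((2s-1)^2\big)\ \mbox{ as } s\searrow\frac12,\qquad
C_{MH}(s)=\frac{\pi}{2}\,\frac{C_{MH}}{1-s}+O(1)\ \mbox{ as } s\nearrow1.
\]
\end{teo}

\begin{oss}
For comparison, the constant produced by the proof in the arXiv version of \cite{BB1} is about $0.002\,(2s-1)$ near $s=1/2$. The constant in \eqref{MHs} is within a factor $9$ of the best one for every $s$: use \eqref{half} if $s\le 3/4$, and \eqref{one} with \eqref{BC} otherwise. We do not determine $C_{MH}(s)$ for any fixed $s>1/2$.
\end{oss}

Theorem \ref{teo:MH} comes from an inequality which requires no assumption on the dimension or on the topology. We define the {\it Cheeger constant} of a non-empty open set by
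\[
h(\Omega):=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla\varphi\|_{L^1(\Omega)}}{\|\varphi\|_{L^1(\Omega)}}.
\]

\begin{teo}[Fractional Cheeger inequality]\label{teo:cheeger}
Let $1/2<s<1$ and $N\ge1$. Every non-empty open set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{cheeger}
\lambda_1^s(\Omega)\ge\kappa_{N,s}\,\gamma_s\left(\frac{h(\Omega)}{2}\right)^{2s}.
\end{equation}
For $s\ge 3/4$, the factor $\gamma_s=1$ cannot be replaced by a larger number independent of $N$.
\end{teo}

\begin{oss}
The local model for \eqref{cheeger} is Cheeger's bound $\lambda_1\ge h^2/4$, see \cite{Ch}. The lack of a fractional analogue is pointed out in \cite[Section 1.4]{BB2}. Bounds of this form were deduced from inradius estimates in \cite{BB1}, for simply connected planar sets. They were also obtained in \cite{CP}, for $W^{s,p}$ with $sp>N$; for $p=2$ this forces $N=1$. A bound with an unspecified dimensional constant can presumably be extracted from capacitary criteria such as those of \cite{BT}. Our applications depend on the value of the constant. For $s\le1/2$ no such inequality holds in the plane, by the counter-example of \cite{BB1} and Lemma \ref{lm:hr} below.
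\end{oss}

The lower bound in \eqref{one} relies on a fractional version of \eqref{ancona}. Whether such a version exists was asked in \cite[Section 1.3]{BB1}.

\begin{teo}[Fractional Ancona inequality]\label{teo:hardy}
Let $1/2<s<1$ and let $\Omega\subsetneq\R^2$ be an open simply connected set. Then
\begin{equation}\label{hardy}
[u]^2_{W^{s,2}(\R^2)}\ge 10^{-6}\,\kappa_{2,s}\,(2s-1)^2\int_\Omega\frac{|u|^2}{d_\Omega^{2s}}\,dx,\qquad\mbox{for every }u\in C^\infty_0(\Omega).
\end{equation}
The order $(2s-1)^2/(1-s)$ of the constant is optimal, both as $s\searrow 1/2$ and as $s\nearrow1$.
\end{teo}

\begin{oss}
For fixed $s$, inequalities like \eqref{hardy} belong to the theory of sets with uniformly fat complement, see \cite{EHV,ILTV}. We claim novelty only for the dependence on $s$, which is what \eqref{one} needs. For convex sets, a constant with the correct behaviour as $s\nearrow 1$ was found in \cite{BrCi}. We made no effort to optimize the numbers $10^{-6}$ and $10^7$.
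\end{oss}

By Theorem \ref{teo:sharp}, the problem near $s=1$ reduces to estimating $C_{MH}$. Our last result improves the lower bound in \eqref{BC}, whatever the value of $\mathcal U$ may be.

\begin{teo}[The local constant]\label{teo:local}
For every $0<\sigma\le\mathcal U$ we have
\begin{equation}\label{local}
\frac{2\,\sigma^2}{C_{MH}}+\frac{3}{12\,C_{MH}+32\,\sigma^2}\le\frac{7\,\zeta(3)}{8}.
\end{equation}
In particular, the bound $\mathcal U\ge0.619$ of \cite{Wi} gives $C_{MH}>0.835$. The older bound $\mathcal U>0.5708$ gives $C_{MH}>0.727$.
\end{teo}

If the second term in \eqref{local} is dropped, one gets back the estimate of Ba\~nuelos and Carroll.

\subsection{Method of proof}
Makai's argument uses the Coarea Formula, which is not available for $[\,\cdot\,]_{W^{s,2}}$. To prove Theorem \ref{teo:cheeger} we work with flow lines instead of level sets. There are three ingredients:
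\begin{itemize}
\item[1.] by duality, $h(\Omega)$ provides a vector field of modulus at most $1$, with divergence $-h(\Omega)$ on the support of the test function. This is the max-flow min-cut principle of Strang \cite{St}; see \cite{Gr} for its link with the local Cheeger inequality;
\item[2.] restriction to the flow lines embeds $L^2(\R^N)$ isometrically into a superposition of copies of $L^2((0,\infty);e^{-h(\Omega)\,t}dt)$, and does not increase the Dirichlet integral. By interpolation, as in the Heinz-Kato inequality \cite{Ka}, it does not increase the fractional energy either;
\item[3.] on each flow line the test function vanishes at time $0$. The resulting one-dimensional problem can be diagonalized explicitly, and this produces $\gamma_s$.
\end{itemize}
For Theorem \ref{teo:hardy}, we combine the circles centered at the boundary used in \cite{Ha,BB1} with a dyadic decomposition in frequency. For Theorem \ref{teo:local}, we take the Fourier transform of the Green function estimate of \cite{BC}. The gain comes from the fact that the Cheeger constant prevents the first eigenfunction from concentrating at low frequencies.

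\subsection{Plan of the paper}
Section \ref{sec:2} collects notation and known facts. The restriction to flow lines is constructed in Section \ref{sec:3}, and Theorems \ref{teo:MH} and \ref{teo:cheeger} are deduced in Section \ref{sec:4}. Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7} contain the proofs of Theorems \ref{teo:hardy}, \ref{teo:sharp} and \ref{teo:local}, in this order. Section \ref{sec:8} gives two applications, one of them to multiply connected sets. The one-dimensional problem is treated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Test functions are real valued and extended by zero. Simply connected sets are connected and non-empty. We write $B_R(x)$ for the open ball of center $x$ and radius $R$, omitting $x$ when it is the origin. The symbol $\|\cdot\|$ denotes the norm of $L^2(\R^N)$. If $\widehat u$ is the unitary Fourier transform of $u$, we have the standard identity
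\begin{equation}\label{fourier}
[u]^2_{W^{s,2}(\R^N)}=\kappa_{N,s}\,\E_s(u),\qquad\mbox{where}\quad \E_s(u):=\int_{\R^N}|\xi|^{2s}\,|\widehat u|^2\,d\xi.
\end{equation}
H\"older's inequality gives $\E_s(u)\le\|\nabla u\|^{2s}\,\|u\|^{2-2s}$, and therefore
\begin{equation}\label{upper}
\lambda_1^s(\Omega)\le\kappa_{N,s}\,\big(\lambda_1(\Omega)\big)^s.
\end{equation}
By density, $h(\Omega)\,\|\varphi\|_{L^1}\le\|\nabla\varphi\|_{L^1}$ holds for every $\varphi\in W^{1,1}_0(\Omega)$.

\subsection{Technical tools}
Let $L\ge0$ be a self-adjoint operator on a Hilbert space $H$, with quadratic form $q$. For $z>0$ and $f\in H$, the Spectral Theorem gives
\begin{equation}\label{K}
K_L(z,f):=\inf_g\Big\{z\,\|f-g\|_H^2+q(g)\Big\}=\Big\langle\frac{z\,L}{z+L}f,f\Big\rangle=z\,\|f\|_H^2-z^2\,\big\langle(z+L)^{-1}f,f\big\rangle,
\end{equation}
where $g$ ranges over the domain of $q$, or over a core. For $0<s<1$, it also gives
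\begin{equation}\label{Ks}
\|L^{s/2}f\|_H^2=\frac{\sin(\pi s)}{\pi}\int_0^\infty K_L(z,f)\,z^{s-2}\,dz.
\end{equation}
When $L=-\Delta$ on $L^2(\R^N)$, the left-hand side equals $\E_s(f)$ and $C^\infty_0(\R^N)$ is a core for $q$.

An open connected set $\Omega\subset\R^2$ has {\it order} $k$ if its complement in $\R^2\cup\{\infty\}$ has $k$ connected components. Order $1$ means simply connected. The next lemma is essentially due to Makai \cite{Ma}, Osserman \cite{Os} and Croke \cite{Cr}. We recall the argument.

\begin{lemma}\label{lm:hr}
Let $\Omega\subset\R^2$ have order $k$ and finite inradius. Then
\[
h(\Omega)\ge\frac1{r_\Omega}\quad\mbox{if } k=1,\qquad h(\Omega)\ge\frac{2}{1+\sqrt{k-1}}\,\frac{1}{r_\Omega}\quad\mbox{if }k\ge2.
\]
\end{lemma}
\begin{proof}
By the Coarea Formula and Sard's Theorem, it suffices to bound $P(E)/|E|$ from below, where $E\Subset\Omega$ is a smooth connected open set and $P$ is the perimeter. We fill in those holes of $E$ which are contained in $\Omega$. This does not increase the ratio, and produces a smooth domain $D\subset\Omega$ with $j\le k$ boundary curves.

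By a theorem of Sz.-Nagy \cite{SN}, for almost every $0<t<r_D$ the length of $\{d_D=t\}$ is at most $P(D)+2\pi\,(j-2)\,t$. Integration in $t$ gives
\[
|D|\le r_\Omega\,P(D)+\pi\,(k-2)_+\,r_\Omega^2.
\]
We set $x=r_\Omega P(D)/|D|$ and use the isoperimetric inequality $4\pi|D|\le P(D)^2$, to get $1\le x+(k-2)_+\,x^2/4$. Solving for $x$ gives the claim.
\end{proof}

\section{An expedient change of variables}\label{sec:3}

We need a form of the max-flow min-cut principle in which the vector field is smooth and its divergence is controlled on the whole space.

\begin{lemma}\label{lm:field}
Let $\Omega\subset\R^N$ be open with $h=h(\Omega)>0$, and let $\Sigma\subset\Omega$ be compact. There exists $X\in C^\infty_0(\R^N;\R^N)$ with $|X|\le1$, such that the function $m:=h+\mathrm{div}\,X$ satisfies
\[
m\ge0\ \mbox{ in }\R^N\qquad\mbox{and}\qquad m=0\ \mbox{ on }\Sigma.
\]
\end{lemma}
\begin{proof}
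We fix a bounded open set $\omega$ with $\Sigma\subset\omega\subset\Omega$. Let $\mathcal C$ be the convex cone of those $\varphi\in C_0^\infty(\R^N)$ whose positive part $\varphi_+$ has support contained in $\omega$. For $\varphi\in\mathcal C$ we have
\begin{equation}\label{cone}
h\int_{\R^N}\varphi\,dx\le h\int_{\omega}\varphi_+\,dx\le\int_\omega|\nabla\varphi|\,dx.
\end{equation}
For $V\in L^1(\omega;\R^N)$ we define
\[
p(V):=\inf_{\varphi\in\mathcal C}\left\{\int_\omega|V+\nabla\varphi|\,dx-h\int_{\R^N}\varphi\,dx\right\}.
\]
The choice $\varphi=0$ and \eqref{cone} show that $|p(V)|\le\|V\|_{L^1(\omega)}$. Since $\mathcal C$ is a convex cone, $p$ is sublinear. By the Hahn-Banach Theorem, there is a linear functional lying below $p$. It has norm at most $1$, so it is represented by a field $Y\in L^\infty(\omega;\R^N)$ with $|Y|\le1$. We extend $Y$ by zero. Testing with $V=-\nabla\varphi$ gives
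\begin{equation}\label{Y}
h\int_{\R^N}\varphi\,dx-\int_{\R^N}\langle Y,\nabla\varphi\rangle\,dx\le0,\qquad\mbox{for every }\varphi\in\mathcal C.
\end{equation}
Let $\rho\ge0$ be a mollifier supported in $B_\delta$, with $\delta<\mathrm{dist}(\Sigma,\partial\omega)$, and set $X=Y*\rho$. For every $x\in\R^N$ the function $-\rho(x-\cdot)$ belongs to $\mathcal C$, and \eqref{Y} gives $m(x)\ge0$. If $x\in\Sigma$, then $\rho(x-\cdot)$ belongs to $\mathcal C$ too, and thus $m(x)=0$.
\end{proof}

From now on, $H$ denotes the space $L^2((0,\infty);e^{-2t}dt)$. We let $A$ be the self-adjoint operator on $H$ associated with the form $\|f'\|_H^2$, with domain $\{f\in H: f'\in H\}$. No condition is imposed at $t=0$.

\begin{prop}[Restriction to flow lines]\label{prop:flow}
Let $0<s<1$, let $\Omega\subset\R^N$ be open with $h(\Omega)=2$, and let $u\in C^\infty_0(\Omega)$. There exist a smooth function $m\ge0$ on $\R^N$ and a continuous map $x\mapsto f_x$ from $\R^N$ to $H$ such that:
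\begin{enumerate}
\item each $f_x$ is smooth and bounded on $[0,\infty)$, with bounded derivative;
\item $f_x(0)=0$ whenever $m(x)>0$;
\item we have
\[
\int_{\R^N}\|f_x\|_H^2\,m(x)\,dx=\|u\|^2\qquad\mbox{and}\qquad\int_{\R^N}\|A^{s/2}f_x\|_H^2\,m(x)\,dx\le\E_s(u).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We take $X$ and $m$ from Lemma \ref{lm:field}, with $\Sigma=\mathrm{spt}(u)$. Let $\Phi_t$ be the flow of $X$, and set
\[
f_x(t):=u(\Phi_t(x)).
\]
Properties (1) and (2) hold by construction, and $x\mapsto f_x$ is continuous by dominated convergence. We prove (3) in two steps.
\vskip.2cm\noindent
{\bf Step 1: a change of variables.} We claim that
\begin{equation}\label{change}
\int_{\R^N}\int_0^\infty g(\Phi_t(x))\,e^{-2t}\,dt\;m(x)\,dx=\int_{\R^N}g\,dx,\qquad\mbox{for every }g\in C_0^\infty(\R^N).
\end{equation}
The function $g_t=g\circ\Phi_t$ is supported in the fixed compact set $\mathrm{spt}(g)\cup\mathrm{spt}(X)$. Hence $I(t)=\int g_t\,dx$ is bounded. The group property of the flow gives $\partial_tg_t=\langle X,\nabla g_t\rangle$, so that
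\[
\int_{\R^N}g_t\,m\,dx=2\,I(t)-\int_{\R^N}\langle X,\nabla g_t\rangle\,dx=2\,I(t)-I'(t).
\]
The left-hand side of \eqref{change} is therefore $-\int_0^\infty(e^{-2t}I(t))'\,dt=I(0)$, as claimed. The choice $g=u^2$ gives the first formula in (3).
\vskip.2cm\noindent
{\bf Step 2: interpolation.} Let $v\in C^\infty_0(\R^N)$ and $z>0$. We use $t\mapsto v(\Phi_t(x))$ as a competitor for $K_A(z,f_x)$. Since $|X|\le1$, we get
\[
K_A(z,f_x)\le\int_0^\infty\big(z\,|u-v|^2+|\nabla v|^2\big)(\Phi_t(x))\,e^{-2t}\,dt.
\]
We integrate against $m$, apply \eqref{change} and take the infimum over $v$. This gives
\[
\int_{\R^N}K_A(z,f_x)\,m(x)\,dx\le K_{-\Delta}(z,u).
\]
The second formula in (3) now follows from \eqref{Ks} and Tonelli's Theorem.
\end{proof}

\section{Proof of Theorems \ref{teo:MH} and \ref{teo:cheeger}}\label{sec:4}

We begin with \eqref{cheeger}. We may suppose that $h(\Omega)>0$, and then by scaling that $h(\Omega)=2$. Let $u\in C^\infty_0(\Omega)$, and take $m$ and $f_x$ from Proposition \ref{prop:flow}. Whenever $m(x)>0$, Proposition \ref{prop:1d} applies to $f_x$. Hence
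\[
\E_s(u)\ge\int_{\R^N}\|A^{s/2}f_x\|_H^2\,m(x)\,dx\ge\gamma_s\int_{\R^N}\|f_x\|^2_H\,m(x)\,dx=\gamma_s\,\|u\|^2.
\]
By \eqref{fourier}, this is \eqref{cheeger}.

For the sharpness, we take the unit ball $B_1\subset\R^N$. We have $h(B_1)=N$ and $\lambda_1(B_1)=j_{N/2-1}^2$, where $j_\nu$ is the first positive zero of the Bessel function of order $\nu$. Since $j_\nu/\nu\to1$ as $\nu\to\infty$, from \eqref{upper} we get
\[
\limsup_{N\to\infty}\frac{\lambda_1^s(B_1)}{\kappa_{N,s}\,(h(B_1)/2)^{2s}}\le1.
\]
This proves Theorem \ref{teo:cheeger}.

Inequality \eqref{MHs} follows from \eqref{cheeger} and Lemma \ref{lm:hr}. The properties \eqref{gammabounds} are part of Proposition \ref{prop:1d}. \qed

\section{Proof of Theorem \ref{teo:hardy}}\label{sec:5}

We fix $u\in C_0^\infty(\Omega)$ and write $d=d_\Omega$ and $S_t=\{x\in\Omega:d(x)<t\}$. For $j\in\Z$, let $u_j$ be the function whose Fourier transform is $\widehat u$ on $\{2^{j-1}<|\xi|\le2^j\}$ and $0$ elsewhere. For $k\in\Z$ we set
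\[
v_k=\sum_{j\le k}u_j,\qquad a_k=2^{-k}\,\|\nabla v_k\|,\qquad b_k=\sum_{j>k}2^{\frac{j-k}{2}}\,\|u_j\|.
\]
The functions $u_j$ and $v_k$ are real, smooth and belong to $W^{1,2}(\R^2)$. Moreover, $\|\nabla u_j\|\le2^j\|u_j\|$ and $\|u-v_k\|\le b_k$.
\vskip.2cm\noindent
{\bf Step 1: estimate on a boundary layer.} We claim that
\begin{equation}\label{layer}
\|u\|_{L^2(S_t)}\le20\,a_k+26\,b_k,\qquad\mbox{for } t=2^{-k}.
\end{equation}
Let $\{z_i\}\subset\partial\Omega$ be a maximal family of points with mutual distances at least $t$. The disks $B_{2t}(z_i)$ cover $S_t$. By comparing areas, each point of the plane lies in at most $25$ of them. On $C^1(\R^2)\cap W^{1,2}(\R^2)$ we introduce the seminorm
\[
\mathcal N(w)=\left(\sum_i\int_0^{2t}\max_{p\in\partial B_\varrho(z_i)}\|w-w(p)\|^2_{L^2(\partial B_\varrho(z_i))}\,d\varrho\right)^{\frac12}.
\]
Each circle $\partial B_\varrho(z_i)$ winds around the point $z_i\notin\Omega$, so it is not contained in the simply connected set $\Omega$. Thus $u$ vanishes somewhere on it, and $\|u\|_{L^2(S_t)}\le\mathcal N(u)$.

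Consider a circle $\Gamma$ of length $\ell\le4\pi t$ and a point $p\in\Gamma$. The Poincar\'e inequality on an interval of length $\ell$, with Dirichlet conditions, gives
\[
\|w-w(p)\|^2_{L^2(\Gamma)}\le16\,t^2\,\|\nabla w\|^2_{L^2(\Gamma)}.
\]
Next, let $g$ be $w$ minus its average over $\Gamma$. We integrate the derivative of $g^2$ along the two arcs joining a zero of $g$ to a maximum point of $g^2$. This gives $\max_\Gamma g^2\le\|w\|_{L^2(\Gamma)}\|\nabla w\|_{L^2(\Gamma)}$, and thus
\[
\|w-w(p)\|^2_{L^2(\Gamma)}=\|g\|^2_{L^2(\Gamma)}+\ell\,g(p)^2\le8\pi t\,\|w\|_{L^2(\Gamma)}\,\|\nabla w\|_{L^2(\Gamma)}.
\]
We integrate both estimates in $\varrho$, sum over $i$, and use the Cauchy-Schwarz inequality and the bound on the overlap. Since $\sqrt{200\pi}<26$, we obtain
\[
\mathcal N(w)\le20\,t\,\|\nabla w\|\qquad\mbox{and}\qquad\mathcal N(w)\le26\,\big(t\,\|w\|\,\|\nabla w\|\big)^{\frac12}.
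\]
In particular, $\mathcal N$ is continuous for the $W^{1,2}$ norm, so that $\mathcal N(u)\le\mathcal N(v_k)+\sum_{j>k}\mathcal N(u_j)$. We apply the first bound to $v_k$ and the second one to each $u_j$, and get \eqref{layer}.
\vskip.2cm\noindent
{\bf Step 2: use of the local inequality.} Summing \eqref{layer} directly would lose a factor $1-s$, so we first strengthen it. With $t=2^{-k}$, let $\eta=\min\{1,d/t\}$. Then $\eta\,v_k\in W_0^{1,2}(\Omega)$, and \eqref{ancona} gives
\[
\Big\|\frac{t\,\eta}{d}\,v_k\Big\|_{L^2(\Omega)}\le4\,t\,\|\nabla(\eta\,v_k)\|\le4\,a_k+4\,\|v_k\|_{L^2(S_t)}.
\]
Observe that $t\,\eta/d=\min\{1,t/d\}$. We use $\|u-v_k\|\le b_k$ on both sides and then \eqref{layer}, to get
\begin{equation}\label{layer2}
\big\|\min\{1,2^{-k}/d\}\,u\big\|_{L^2(\Omega)}\le4\,a_k+5\,b_k+4\,\|u\|_{L^2(S_t)}\le84\,a_k+109\,b_k.
\end{equation}
\noindent
{\bf Step 3: summation over the scales.} We set
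\[
\beta=1-4^{s-1}\in(0,1/2)\qquad\mbox{and}\qquad M^2=\sum_{j\in\Z}4^{js}\,\|u_j\|^2\le4\,\E_s(u).
\]
At every point of $\Omega$ we have
\[
\sum_{k\in\Z}4^{ks}\min\Big\{1,\frac{4^{-k}}{d^2}\Big\}\ge\frac1{d^2}\sum_{k\,:\,2^{-k}\le d}4^{-k(1-s)}\ge\frac{(d/2)^{2-2s}}{\beta\,d^2}\ge\frac1{2\,\beta\,d^{2s}}.
\]
By orthogonality,
\[
\sum_{k\in\Z}4^{ks}\,a_k^2\le\sum_{j\in\Z}4^j\,\|u_j\|^2\sum_{k\ge j}4^{-k(1-s)}=\frac{M^2}{\beta}.
\]
By Young's inequality for convolutions,
\[
\Big(\sum_{k\in\Z}4^{ks}\,b_k^2\Big)^{\frac12}\le M\sum_{n\ge1}2^{-n(s-\frac12)}=\frac{M}{2^{s-\frac12}-1}\le\frac{3\,M}{2s-1}.
\]
We multiply \eqref{layer2} by $2^{ks}$ and take the norm in $\ell^2(\Z)$. The last three estimates yield
\[
\Big\|\frac{u}{d^s}\Big\|_{L^2(\Omega)}\le\sqrt{2\beta}\,\Big(\frac{84}{\sqrt\beta}+\frac{327}{2s-1}\Big)M\le\frac{446\,M}{2s-1}\le\frac{10^3}{2s-1}\,\sqrt{\E_s(u)}.
\]
By \eqref{fourier}, this proves \eqref{hardy}.
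\vskip.2cm\noindent
{\bf Step 4: optimality.} For a fixed $u$, the energy $\E_s(u)$ stays bounded as $s\nearrow1$. Hence the constant cannot grow faster than $\kappa_{2,s}$, which has order $1/(1-s)$.

For the other limit we take $\Omega=\R^2\setminus([0,\infty)\times\{0\})$ and $u(x)=\psi(x_1/R)\,g(x_2)$, with non-trivial $\psi\in C_0^\infty((0,\infty))$ and $g\in C_0^\infty(\R\setminus\{0\})$. On the support of $u$ we have $d=|x_2|$. As $R\to\infty$, the quotient $\E_s(u)/\int u^2d^{-2s}dx$ converges to $\E_s(g)/\int g^2|\tau|^{-2s}d\tau$. By the sharp Hardy inequality of \cite[Theorem 1.1]{FS}, the infimum of the latter over $g$ is
\[
4^s\,\frac{\Gamma\big(\frac{1+2s}{4}\big)^2}{\Gamma\big(\frac{1-2s}{4}\big)^2}.
\]
This has order $(2s-1)^2$ as $s\searrow1/2$. \qed

\section{Proof of Theorem \ref{teo:sharp}}\label{sec:6}

\noindent
{\bf Step 1: proof of \eqref{half}.} The lower bound is Theorem \ref{teo:MH}. For the upper bound we use a comb, similar to that of \cite{BB1}:
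\[
\Theta=\{x\in\R^2:x_1>0\}\setminus\big([1,\infty)\times2\Z\big).
\]
This set is open and simply connected, and $r_\Theta=1$. For a $2$-periodic function $g(\tau)=\sum_{n\in\Z}c_n\,e^{i\pi n\tau}$, we set
\[
e_s(g):=\sum_{n\in\Z}|\pi n|^{2s}\,|c_n|^2=\frac1{2\,\kappa_{1,s}}\int_0^2\int_\R\frac{|g(\tau+y)-g(\tau)|^2}{|y|^{1+2s}}\,dy\,d\tau.
\]
Suppose that $g$ is smooth and vanishes near $2\Z$. Take $\psi\in C_0^\infty(\{x_1>0\})$ with $\|\psi\|=1$. Then $u_R(x)=g(x_2)\,\psi(x/R)$ belongs to $C_0^\infty(\Theta)$ and, with $\mathbf e_2=(0,1)$,
\[
\frac{\E_s(u_R)}{R^2}=\sum_{n,l\in\Z}c_n\,\overline{c_l}\int_{\R^2}\Big|\pi n\,\mathbf e_2+\frac\xi R\Big|^{2s}\,\widehat\psi(\xi)\;\overline{\widehat\psi\big(\xi+R\,\pi\,(n-l)\,\mathbf e_2\big)}\,d\xi.
\]
Both $c_n$ and $\widehat\psi$ decay rapidly. Thus, as $R\to\infty$, only the terms with $n=l$ survive and the sum converges to $e_s(g)$. In the same way, $R^{-2}\|u_R\|^2\to\sum|c_n|^2\ge|c_0|^2$. Therefore
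\begin{equation}\label{periodic}
\lambda_1^s(\Theta)\,|c_0|^2\le\kappa_{2,s}\,e_s(g).
\end{equation}
This extends to every continuous $2$-periodic $g\ge0$ which vanishes on $2\Z$. Indeed, a sufficiently fine mollification of $(g-\delta)_+$ is admissible. Neither the truncation nor the mollification increases $e_s$, and the mean value $c_0$ changes by at most $\delta$. We choose
\[
g(\tau)=\sum_{n\ge1}\frac{1-\cos(\pi n\tau)}{n^{2s}},\qquad\mbox{for which}\quad c_0=\zeta(2s),\quad e_s(g)=\frac{\pi^{2s}}2\,\zeta(2s).
\]
Since $\zeta(2s)\ge1/(2s-1)$, the upper bound in \eqref{half} follows from \eqref{periodic}.
\vskip.2cm\noindent
{\bf Step 2: proof of \eqref{one}.} The upper bound follows from \eqref{upper}. For the lower bound, it suffices to show that every simply connected $\Omega\subsetneq\R^2$ satisfies
\begin{equation}\label{comparison}
\kappa_{2,s}\,\big(\lambda_1(\Omega)\big)^s\le\left(1+10^7\,\frac{1-s}{(2s-1)^2}\right)\lambda_1^s(\Omega).
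\end{equation}
Let $L$ be the Dirichlet-Laplacian on $\Omega$. We bound the difference between the form of $L^s$ and $\E_s$ by a Hardy term. Comparisons of this kind are familiar in probability, see \cite{SV}. Here we need the coefficient to vanish as $s\nearrow1$.

For $z>0$ and an open set $D$, let $G_z^D$ be the Dirichlet Green function of $z-\Delta$ on $D$. The kernel $W_z=z\,(G_z^{\R^2}-G_z^\Omega)$ is symmetric and non-negative on $\Omega\times\Omega$. For $u\in C^\infty_0(\Omega)$, from \eqref{K} and $2\,u(x)u(y)\le u(x)^2+u(y)^2$ we get
\[
K_L(z,u)-K_{-\Delta}(z,u)=z\iint_{\Omega\times\Omega}W_z(x,y)\,u(x)\,u(y)\,dx\,dy\le z\int_\Omega u(x)^2\int_\Omega W_z(x,y)\,dy\,dx.
\]
Fix $x\in\Omega$, and set $d=d_\Omega(x)$ and $B=B_d(x)$. The solution of $(z-\Delta)w=z$ in $B$ which vanishes on $\partial B$ is
\[
w(y)=1-\frac{I_0(\sqrt z\,|y-x|)}{I_0(\sqrt z\,d)},\qquad\mbox{where}\quad I_0(\tau)=\sum_{n\ge0}\frac{(\tau/2)^{2n}}{(n!)^2}\ge\Big(1+\frac{\tau^2}8\Big)^2.
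\]
Since $z\int G_z^{\R^2}(x,y)\,dy=1$ and $G_z^\Omega\ge G_z^B$, it follows that
\[
\int_\Omega W_z(x,y)\,dy\le1-w(x)\le\Big(1+\frac{z\,d^2}{8}\Big)^{-2}.
\]
Moreover, by Euler's Beta integral,
\[
\frac{\sin(\pi s)}\pi\int_0^\infty z^{s-1}\Big(1+\frac{z\,d^2}8\Big)^{-2}dz=(1-s)\,\frac{8^s}{d^{2s}}.
\]
We now use \eqref{Ks} for both operators, and obtain
\[
\big(\lambda_1(\Omega)\big)^s\,\|u\|^2\le\|L^{s/2}u\|^2\le\E_s(u)+8\,(1-s)\int_\Omega\frac{|u|^2}{d_\Omega^{2s}}\,dx.
\]
By Theorem \ref{teo:hardy}, the last integral is at most $10^6\,(2s-1)^{-2}\,\E_s(u)$. This proves \eqref{comparison}.
\vskip.2cm\noindent
{\bf Step 3: asymptotics.} The function $s\mapsto(1-s)\,\kappa_{2,s}$ extends smoothly to $[1/2,1]$. Its value at $s=1$ is $\pi/2$, and $\kappa_{2,1/2}=4\pi$. Both bounds in \eqref{half} equal $\frac\pi2(2s-1)+O((2s-1)^2)$ as $s\searrow1/2$. Both bounds in \eqref{one} equal $C_{MH}+O(1-s)$ as $s\nearrow1$. The two expansions follow. \qed

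\section{Proof of Theorem \ref{teo:local}}\label{sec:7}

We first show that part of the spectrum of a function in $W^{1,2}_0(\Omega)$ must lie away from the origin.

\begin{lemma}\label{lm:spread}
Let $\Omega\subset\R^N$ be open and let $u\in W_0^{1,2}(\Omega)$ with $\|u\|=1$. For every $z>0$ we have
\[
\int_{\R^N}\frac{|\xi|^2}{|\xi|^2+z}\,|\widehat u|^2\,d\xi\ge\frac{h(\Omega)^2}{4\,(\|\nabla u\|^2+z)}.
\]
\end{lemma}
\begin{proof}
We call $\theta$ the left-hand side and set $v=z\,(z-\Delta)^{-1}u\in W^{1,2}(\R^N)$. By Plancherel's identity,
\[
\theta=\int_{\R^N}u\,(u-v)\,dx=\|u-v\|^2+\frac1z\,\|\nabla v\|^2.
\]
The function $Q=2\,u\,v-(1-2\theta)\,u^2$ belongs to $W_0^{1,1}(\Omega)$, and
\[
\int_\Omega Q\,dx=1,\qquad\nabla Q=2\,(v-u+2\theta u)\,\nabla u+2\,u\,\nabla v.
\]
By expanding the square we see that $\|v-u+2\theta u\|=\|v-u\|$. Two applications of the Cauchy-Schwarz inequality then give
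\[
h(\Omega)\le\int_\Omega|\nabla Q|\,dx\le2\,\|u-v\|\,\|\nabla u\|+2\,\|\nabla v\|\le2\,\sqrt{\theta\,(\|\nabla u\|^2+z)}.\qedhere
\]
\end{proof}

We turn to the theorem. By scaling, it is enough to prove \eqref{local} with $\lambda=\lambda_1(\Omega)$ in place of $C_{MH}$, for every simply connected $\Omega$ with $r_\Omega\le1$. By exhausting $\Omega$ with the images of concentric disks under a Riemann map, we may also suppose that it is smooth and bounded. Let $G$ be the Green function of $-\Delta$ on $\Omega$, and let $u\ge0$ be the first eigenfunction, with $\|u\|=1$.

We recall the estimate of $G$ from \cite{BC}. Let $F:B_1\to\Omega$ be a conformal bijection with $F(0)=x$. The definition of $\mathcal U$, applied to the composition of $F$ with an automorphism of the disk, gives $(1-|w|^2)\,|F'(w)|\le1/\sigma$. Thus $y=F(w)$ satisfies $\sigma\,|x-y|\le\mathrm{artanh}\,|w|$, and
\[
G(x,y)=\frac1{2\pi}\log\frac1{|w|}\le\frac1{2\pi}\log\coth\big(\sigma|x-y|\big)=\frac1\pi\sum_{n\ge1\ \mathrm{odd}}\frac{e^{-2n\sigma|x-y|}}{n}.
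\]
For $a>0$ we have $\int_{\R^2}e^{-a|x|-i\langle x,\xi\rangle}dx=2\pi a\,(a^2+|\xi|^2)^{-3/2}$. Since $u\ge0$, we obtain
\[
\frac{2\,\sigma^2}\lambda=2\,\sigma^2\iint_{\Omega\times\Omega}G(x,y)\,u(x)\,u(y)\,dx\,dy\le\int_{\R^2}\sum_{n\ge1\ \mathrm{odd}}\Big(n^2+\frac{|\xi|^2}{4\sigma^2}\Big)^{-\frac32}\,|\widehat u|^2\,d\xi.
\]
For $n\ge3$ we bound the summand by $n^{-3}$. For $n=1$ we use $(1+\tau)^{3/2}\ge1+3\tau/2$. With $z=8\sigma^2/3$, this gives
\[
\frac{2\,\sigma^2}\lambda\le\frac{7\,\zeta(3)}8-\int_{\R^2}\frac{|\xi|^2}{|\xi|^2+z}\,|\widehat u|^2\,d\xi\le\frac{7\,\zeta(3)}8-\frac1{4\,(\lambda+z)}.
\]
In the last step we used Lemma \ref{lm:spread}, together with the bound $h(\Omega)\ge1$ from Lemma \ref{lm:hr}. This proves \eqref{local}.

Finally, the right-hand side of \eqref{local} is smaller than $1.0519$. The left-hand side is decreasing in $C_{MH}$, and it exceeds $1.0523$ when $(\sigma,C_{MH})$ is replaced by $(0.619,\,0.835)$ or by $(0.5708,\,0.727)$. \qed

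\section{Some consequences}\label{sec:8}

The main result of \cite{BB2} is the bound $\lambda_1^s(\Omega)\ge\vartheta_s\,k^{-s}\,r_\Omega^{-2s}$ for planar sets of order $k$, with a constant $\vartheta_s$ of order $(2s-1)/(1-s)$. We obtain an explicit version.

\begin{coro}[Multiply connected sets]
Let $1/2<s<1$ and let $\Omega\subset\R^2$ have order $k\ge2$ and finite inradius. Then
\[
\lambda_1^s(\Omega)\ge\frac{\kappa_{2,s}\,\gamma_s}{\big(1+\sqrt{k-1}\big)^{2s}}\,\frac1{r_\Omega^{2s}}.
\]
In particular, \eqref{MHs} also holds for doubly connected sets.
\end{coro}
\begin{proof}
Insert the second estimate of Lemma \ref{lm:hr} in \eqref{cheeger}.
\end{proof}

In \cite[Section 6]{BB1}, it is shown that $\lambda_1^s$ and $(\lambda_1)^s$ are comparable on simply connected sets. We can now take the two constants in this comparison to be asymptotically equal, as $s\nearrow1$.

\begin{coro}[Comparison of eigenvalues]
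Let $1/2<s<1$. Every open simply connected set $\Omega\subset\R^2$ with $r_\Omega<+\infty$ satisfies
\[
\max\left\{\frac{\gamma_s}{(4\,\lambda_1(B_1))^s},\ \Big(1+10^7\,\frac{1-s}{(2s-1)^2}\Big)^{-1}\right\}\le\frac{\lambda_1^s(\Omega)}{\kappa_{2,s}\,(\lambda_1(\Omega))^s}\le1.
\]
In particular, $(1-s)\,\lambda_1^s(\Omega)/(\lambda_1(\Omega))^s\to\pi/2$ as $s\nearrow1$, uniformly in $\Omega$.
\end{coro}
\begin{proof}
The first lower bound follows from \eqref{MHs} and $\lambda_1(\Omega)\le\lambda_1(B_1)/r_\Omega^2$. The other two bounds are \eqref{comparison} and \eqref{upper}.
\end{proof}

\appendix

\section{A one-dimensional Poincar\'e inequality}\label{app}

The space $H$ and the operator $A$ are those of Section \ref{sec:3}. For $s>1/2$, the function $J_s$ in \eqref{gamma} is finite, continuous and increasing on $[0,1]$, with $J_s(0)=0$. Thus $\gamma_s$ is well defined.

\begin{prop}\label{prop:1d}
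Let $1/2<s<1$. Let $f\in C^1([0,\infty))$ be bounded, with bounded derivative and $f(0)=0$. Then
\begin{equation}\label{1d}
\|A^{s/2}f\|_H^2\ge\gamma_s\,\|f\|_H^2.
\end{equation}
Moreover, $\gamma_s$ satisfies \eqref{gammabounds}.
\end{prop}
\begin{proof}
{\bf Diagonalization.} The map $f\mapsto g=e^{-t}f$ is unitary from $H$ to $L^2((0,\infty))$. It transforms $\|f'\|_H^2$ into $\int_0^\infty(|g'|^2+|g|^2)\,dt-g(0)^2$. Hence $A$ is unitarily equivalent to $g\mapsto-g''+g$, with the Robin condition $g'(0)=-g(0)$. The spectral resolution of this operator is classical. It has the simple eigenvalue $0$, with normalized eigenfunction $\sqrt2\,e^{-t}$. The rest of the spectrum is $[1,\infty)$, and the normalized generalized eigenfunction at the point $1+k^2$ is
\[
\psi_k(t)=\sqrt{\frac2\pi}\;\frac{k\cos(kt)-\sin(kt)}{\sqrt{1+k^2}},\qquad k>0.
\]
We set $c=\sqrt2\int_0^\infty f\,e^{-2t}\,dt$ and $F(k)=\int_0^\infty f\,e^{-t}\,\psi_k\,dt$. Then
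\begin{equation}\label{spectral}
\|f\|_H^2=c^2+\int_0^\infty F^2\,dk,\qquad\|A^{s/2}f\|_H^2=\int_0^\infty(1+k^2)^s\,F^2\,dk.
\end{equation}
\noindent
{\bf Proof of \eqref{1d}.} We use the unitary sine transform $g\mapsto\sqrt{2/\pi}\int_0^\infty g(t)\sin(kt)\,dt$. An integration by parts shows that the transform of $e^{-t}f'$ is $-\sqrt{1+k^2}\,F(k)$. The transform of $e^{-t}$ is $\sqrt{2/\pi}\;k/(1+k^2)$. Since $f(0)=0$, another integration by parts and Plancherel's identity give
\[
c=\frac1{\sqrt2}\int_0^\infty f'\,e^{-2t}\,dt=-\frac1{\sqrt\pi}\int_0^\infty\frac{k}{\sqrt{1+k^2}}\,F(k)\,dk.
\]
By the Cauchy-Schwarz inequality,
\[
\gamma_s\,c^2\le J_s(\gamma_s)\int_0^\infty\big((1+k^2)^s-\gamma_s\big)\,F^2\,dk.
\]
As $J_s(\gamma_s)\le1$, this and \eqref{spectral} give \eqref{1d}.
\vskip.2cm\noindent
{\bf Estimates for the constant.} We write $x=1+k^2$. For $0<\gamma\le1$ we have
\begin{equation}\label{J}
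\frac\pi\gamma\,J_s(\gamma)\le\int_0^\infty\frac{x-1}{x\,(x^s-1)}\,dk=\int_0^\infty\left(\frac1{x^s}+\frac1x\,\frac{x^{1-s}-1}{x^s-1}\right)dk.
\end{equation}
Since $x^{-s}\le\min\{1,k^{-2s}\}$ and $x^{1-s}\le x^s$, the right-hand side is at most
\[
1+\frac1{2s-1}+\frac\pi2\le\frac{6s-2}{2s-1}.
\]
The number $\gamma=\pi\,(2s-1)/(6s-2)$ is smaller than $1$, so it satisfies $J_s(\gamma)\le1$. This is the first claim in \eqref{gammabounds}.

For $s=3/4$ we set $y=x^{1/4}$. The last fraction in \eqref{J} becomes $1/(1+y+y^2)\le1/(3y)$. In terms of Euler's Beta function $\mathrm B$, we get
\[
\pi\,J_{3/4}(1)\le\int_0^\infty\Big(x^{-\frac34}+\frac13\,x^{-\frac54}\Big)\,dk=\frac12\,\mathrm B\Big(\frac12,\frac14\Big)+\frac16\,\mathrm B\Big(\frac12,\frac34\Big)<2.63+0.40<\pi.
\]
Since $J_s(1)$ is decreasing in $s$, we conclude that $\gamma_s=1$ for every $s\ge3/4$.
\end{proof}

\end{document}
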